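\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Open problem}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{Sharp criteria for stars and infinite paths in the genealogical trees of explosive Crump--Mode--Jagers branching processes}
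\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the genealogical tree of a Crump--Mode--Jagers process, stopped at explosion, contains a node of infinite degree (a \emph{star}) or an infinite path. We first prove a criterion for a star which contains those of Iyer and Lodewijks and of Lodewijks, and which needs neither moment conditions nor independent inter-birth times. For explosive recursive trees with fitness, we then examine the natural candidate for an exact criterion: with positive probability, only finitely many children of the root explode before the root. We prove that it is necessary and sufficient, with a zero--one law, for multiplicative and mixed weights with an arbitrary degree function, and for all super-linear preferential attachment models. The weight distribution is arbitrary, so the critical cases are included. For general fitness functions the candidate is false. It becomes sufficient when the remaining time of the slowest parent is doubled, and the factor $2$ is optimal. Finally, we show that without weights a polynomial lower bound on an attachment function with summable reciprocals forces a star, and that no weaker lower bound does.
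\end{abstract}

\tableofcontents

\section{Introduction}

A population can become infinite in finite time in two ways: one individual has infinitely many children, or infinitely many generations follow one another. When both mechanisms are available, which acts first? We study this question for Crump--Mode--Jagers (CMJ) branching processes, in which individuals reproduce according to independent copies of a point process. For background on explosion in these processes, see Komj\'athy~\cite{Kom}.

Iyer and Lodewijks~\cite{IL} gave sufficient conditions for the tree at the time of explosion to contain a star, and others for it to contain an infinite path. Their condition for a star was later weakened by Lodewijks~\cite{Lod}. Both star criteria rest on Chernoff bounds, and both require inter-birth times that are independent given a random weight.

\subsection{Random recursive trees with fitness}

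In a recursive tree with fitness, nodes carry i.i.d.\ weights, and each new node attaches to a node of out-degree $i$ and weight $w$ with probability proportional to $f(i,w)$. We are concerned with the case $\sum_i1/f(i,w)<\infty$. Oliveira and Spencer~\cite{OS} proved that $f(i,w)=(i+1)^p$, $p>1$, produces a unique star. For general $f$, \cite[Theorem~3.4]{IL} gives one series condition for a star and another for a path, with a logarithmic gap between them. This yields phase diagrams, away from the critical lines, for three families of the form $f(i,w)=g(w)s(i)+h(w)$. Lodewijks~\cite{Lod} treated further cases with $h\equiv0$ under growth conditions on $s$, again away from the critical lines.

Even without weights the picture was incomplete. Iyer~\cite{Iy1} obtained a star when $f(n)/(n+1)$ is non-decreasing up to a constant factor, and \cite{Lod} covers some other functions. In \cite[Open problem~3.24]{IL} it is asked whether an explosive process with independent inter-birth times always has a star. Galganov and Ilienko~\cite{GI} constructed an explosive example with $\sum_i1/f(i)=\infty$ (see also~\cite{Iy2}). There is no star in that example, because no individual can explode at all. It does not address the case $\sum_i1/f(i)<\infty$, in which the two mechanisms compete.

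\subsection{Overview of our contribution and structure}

Theorem~\ref{thm:star} strengthens the general star criteria of \cite{IL,Lod}. Theorem~\ref{thm:exact} gives a necessary and sufficient condition, together with a zero--one law, for two large classes of recursive trees with fitness. These contain all the fitness functions of \cite[Section~3.2]{IL} except the barely super-linear ones with additive weights. The exception is genuine: by Theorem~\ref{thm:add} the condition is not sufficient there, although a slightly stronger one is. Theorems~\ref{thm:two} and~\ref{thm:optimal} show that, for general fitness functions, one loses a factor $2$ in time and that this loss cannot be reduced. Corollary~\ref{cor:noweights} answers the open problem of \cite{IL} negatively in the summable case, and identifies exactly which lower bounds on $f$ guarantee a star.

\subsubsection{Structure of the paper}

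Section~\ref{sec:results} states the result for general CMJ processes and Section~\ref{sec:applications} those for recursive trees. Section~\ref{sec:proofmain} proves the former. Section~\ref{sec:proofappl} proves the general results on recursive trees, and Section~\ref{sec:proofex} treats specific models and the counter-examples. Results of \cite{IL} are numbered as in the version of November 2023.

\subsection{Notation and preliminaries}

Individuals are words in $\cU_\infty=\bigcup_{k\ge0}\N^k$. The root is $\varnothing$, the $n$th child of $u$ is $un$, the length of $u$ is $|u|$, and $u_{|k}$ consists of its first $k$ letters. On a complete probability space, each $u$ has a weight $W_u$ in a measurable space $S$ and inter-birth times $X(uj)\ge0$, $j\in\N$. The pairs $(W_u,(X(uj))_{j})$ are i.i.d.\ over $u$. Put
\[
\cP_n(u)=\sum_{j\le n}X(uj),\qquad \cR_n(u)=\sum_{j>n}X(uj),\qquad \cP(u)=\cP_n(u)+\cR_n(u).
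\]
We omit $u$ from the notation when $u=\varnothing$. Birth times are given by $\cB(\varnothing)=0$ and $\cB(un)=\cB(u)+\cP_n(u)$, and $u$ \emph{explodes} at time $\cE(u)=\cB(u)+\cP(u)$. The time that the sub-tree of $u$ needs to become infinite is
\[
\tau(u)=\inf\{t:\cB(uv)-\cB(u)\le t\text{ for infinitely many }v\}.
\]
We set $\tau_\infty=\tau(\varnothing)$ and $\cT_\infty=\{u:\cB(u)<\tau_\infty\}$. Note that $\tau_\infty\le\cE(u)$ for all $u$. Three distribution functions appear throughout:
\[
F(t)=\PP(\tau_\infty\le t),\qquad G(t)=\PP(\cP\le t),\qquad G_n(t)=\PP(\cP_n\le t).
\]
Clearly $G\le F$. Sums over $n$ run over $\N$, and $c,C$ denote positive constants that may change from line to line.

\section{Statements of main results}\label{sec:results}

\subsection{Global assumptions}

We always assume that
\begin{equation}\label{eq:global}
\cP<\infty\ \text{ and }\ \cR_n>0\ \text{ for all $n$, almost surely,}\qquad \rho:=\sum_n\PP(\cP_n=0)<1.
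\end{equation}
These conditions are among the hypotheses of the star criteria in \cite{IL,Lod}. By \cite[Lemma~4.5]{IL}, they ensure that $\cT_\infty$ is almost surely the union over $k$ of the trees formed by the first $k$ individuals. In particular it is infinite, so by K\H onig's lemma it contains a star or an infinite path. An individual $u$ is a star precisely when $\cE(u)=\tau_\infty$.

\subsection{A sufficient criterion for a star}

\begin{assumption}\label{ass:star}
There is a stochastically non-increasing sequence $(Y_n)_{n\in\N}$ of finite random variables, independent of the process, such that:
\begin{enumerate}
\item for all $n$ and $x$, almost surely $\PP(\cR_n>x\mid X(1),\dots,X(n))\le\PP(Y_n>x)$;
\item $\sum_n\PP(\cP_n\le Y_n)<\infty$.
\end{enumerate}
\end{assumption}

\begin{thm}[Infinite star]\label{thm:star}
Under Assumption~\ref{ass:star}, almost surely $\cT_\infty$ contains no infinite path, and hence contains a star.
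\end{thm}

\noindent Theorem~\ref{thm:star} is proved in Section~\ref{sec:proofmain}.

\begin{remark}
In \cite[Theorem~2.5]{Lod}, which contains \cite[Theorem~2.5]{IL}, the $X(j)$ are independent given $W$, the conditional law of $\cR_n$ given $W$ is dominated by that of some $Y_n$, and
\[
\sum_n\E[\e^{\lambda_nY_n}]\,\E[\e^{-\lambda_n\cP_n}]<\infty\qquad\text{for some }\lambda_n\uparrow\infty .
\]
Since $\cR_n$ decreases in $n$, one may replace the tail of $Y_n$ by $\min_{j\le n}\PP(Y_j>x)$. Assumption~\ref{ass:star} then follows from Markov's inequality. Thus Theorem~\ref{thm:star} contains both results.
\end{remark}

\subsection{Proof techniques and relation to existing literature}

The proofs in \cite{IL,Lod} bound the expected number of individuals that explode before all their ancestors. This expectation is inflated by parents that happen to be very slow, which is where exponential moments enter. Our main new step removes these parents. Call $u$ \emph{overdue} if, after one of its births, the process runs for longer than the time $u$ typically still needs to explode. The probability that $u$ is overdue is at most a constant times the probability that $u$ is the \emph{first} individual to explode. The latter events are disjoint, so only finitely many individuals are overdue. An infinite path must therefore eventually meet deterministic deadlines.

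We rule out such paths in two ways. The first uses the moderate individuals of \cite{OS} and the decomposition at running maxima from \cite{IL}. The second, which gives the exact results, is a contraction argument based on log-concavity.

\section{Applications and an open problem}\label{sec:applications}

\subsection{The star/path transition in explosive recursive trees with fitness}

A \emph{rate sequence} is a function $\varphi:\N_0\to(0,\infty)$ with $\sum_i1/\varphi(i)<\infty$. With $E_0,E_1,\dots$ independent standard exponential variables, put
\[
R_n^\varphi=\sum_{i\ge n}\frac{E_i}{\varphi(i)},\qquad \mu_n^\varphi=\sum_{i\ge n}\frac1{\varphi(i)} .
\]
Let $f$ be measurable, with $f(\cdot,w)$ a rate sequence for each $w\in S$. We write $R_n^w$ and $\mu_n^w$ when $\varphi=f(\cdot,w)$, and set $\nu(w)=\mu_0^w$. Given $W_u=w$, let the $X(uj)$ be independent and exponential with rates $f(j-1,w)$. Then $\cT_\infty$ is the limit of the $(W,f)$-recursive tree with fitness \cite[Section~3.1]{IL}.

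By \cite[Theorem~2.12]{IL}, almost surely $\cT_\infty$ has either exactly one star and no infinite path, or exactly one infinite path and no star. We say that the model is in the \emph{star phase} if the first alternative has probability one, and in the \emph{path phase} if the second does. Some results use the following hypothesis from \cite{IL}:
\begin{equation}\label{eq:w}
\text{there is $w^*\in S$ such that $f(i,w)\ge f(i,w^*)$ for all $i\in\N$, $w\in S$.}\tag{$w^*$}
\end{equation}
When it holds we write $R_n=R_n^{w^*}$ and $\mu_n=\mu_n^{w^*}$.

The natural candidate for an exact criterion is
\begin{equation}\label{eq:C}
\PP\Big(\sum_nG(\cR_n)<\infty\Big)>0.\tag{C}
\end{equation}
It involves only the reproduction law of one individual. By the Borel--Cantelli lemmas, it says that with positive probability only finitely many children of the root explode before the root.

\begin{thm}[Star/path for general fitness functions]\label{thm:two}\leavevmode
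\begin{enumerate}
\item If \eqref{eq:C} fails, the model is in the path phase.
\item If \eqref{eq:w} holds and $\sum_nG(R_n+\mu_n)<\infty$ almost surely, the model is in the star phase. This is the case if $\sum_nG(2R_n)<\infty$ almost surely.
\end{enumerate}
\end{thm}

\noindent Item~1 is a mild variant of \cite[Theorem~2.8]{IL}. The next theorem gives its full converse.

\begin{thm}[Exact criterion]\label{thm:exact}
Assume one of the following.
\begin{enumerate}
\item[(a)] $f(i,w)=g(w)s(i)+h(w)$, where $s$ is any rate sequence, $g>0$, $h\ge0$, and $h$ is bounded on $\{g\le K\}$ for every $K<\infty$.
\item[(b)] \eqref{eq:w} holds, $\inf_n\mu_n^w/\mu_n>0$ for every $w$, and there is $K\in\N$ with $\mu_{Kn}\le\mu_n/2$ for all large $n$.
\end{enumerate}
Then, for every weight distribution, the model is in the star phase if \eqref{eq:C} holds and in the path phase otherwise. In case (b), condition \eqref{eq:C} is equivalent to
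\begin{equation}\label{eq:laplace}
\sum_n\E\Big[\prod_{i=0}^\infty\frac{f(i,W)}{f(i,W)+\mu_n^{-1}}\Big]<\infty .
\end{equation}
\end{thm}

Case (a) contains all models without weights, all multiplicative weights, and the mixed weights of \cite{IL}. It does not require \eqref{eq:w}. Case (b) contains all the super-linear models of \cite{IL}, and removes the factor $\log n$ from \cite[Theorem~3.4]{IL} for them. Theorems~\ref{thm:two} and~\ref{thm:exact} are proved in Section~\ref{sec:proofappl}.

One might hope that \eqref{eq:C} is exact for every $f$ satisfying \eqref{eq:w}. It is not, and neither of the constants $2$ and $1$ in Theorem~\ref{thm:two} can be improved.

\begin{thm}[Optimality of the constants]\label{thm:optimal}\leavevmode
\begin{enumerate}
\item For each $\beta\in[1,2)$ there are a non-decreasing rate sequence $s$ and a weight $W\ge0$ such that $f(i,w)=s(i)+w$ satisfies $\sum_n\E[G(\beta R_n)]<\infty$, but the model is in the path phase.
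\item There is a model without weights in the star phase for which $\sum_nG(\beta R_n)=\infty$ almost surely for every $\beta>1$.
\end{enumerate}
\end{thm}

\subsection{Phase transitions in specific models}

The results below, and Theorem~\ref{thm:optimal}, are proved in Section~\ref{sec:proofex}.

\begin{cor}[No weights]\label{cor:noweights}
Consider $f(i,w)=s(i)$, with $s$ a rate sequence.
\begin{enumerate}
\item If $s(n)\ge n^\eps$ for some $\eps>0$ and all large $n$, the model is in the star phase. This holds in particular for every non-decreasing $s$.
\item If $\ell:\N_0\to[1,\infty)$ satisfies $\liminf_n\log\ell(n)/\log n=0$, then some rate sequence $s\ge\ell$ gives the path phase.
\end{enumerate}
\end{cor}

\begin{cor}[Regularly varying degree functions]\label{cor:rv}
Let $f(i,w)=g(w)s(i)+h(w)$, with $g>0$, $h\ge0$, and $s$ a rate sequence that is regularly varying with exponent $p\ge1$. In each case below, the model is in the star phase if the stated condition holds, and in the path phase otherwise.
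\begin{enumerate}
\item If $p>1$ and \eqref{eq:w} holds, the condition is $\sum_n\PP(\nu(W)\le\mu_n)<\infty$. For $s(i)=(i+1)^p$ it reads
\[
\E\Big[g(W)^{\frac1{p(p-1)}}\,\big(g(W)+h(W)\big)^{\frac1p}\Big]<\infty .
\]
\item If $g,h$ are as in Theorem~\ref{thm:exact}(a), the condition is that $\sum_nG(\mu_n^s/b)<\infty$ for some $b>0$ with $\PP(g(W)\ge b)>0$.
\end{enumerate}
\end{cor}

\begin{remark}
For $W\ge0$, the function $(w+1)(i+1)^p$ thus gives a star if and only if $\E[W^{1/(p-1)}]<\infty$, and $(i+1)^p+w$ does so if and only if $\E[W^{1/p}]<\infty$. This decides the star/path boundaries in \cite[Figures~1 and~2]{IL}.
\end{remark}

\begin{thm}[Barely super-linear degree function, additive weights]\label{thm:add}
Let $f(i,w)=s(i)+w$ for $w\ge0$. Suppose that the rate sequence $s$ is regularly varying with exponent $1$ and that $s(n)/(n\log n)$ is eventually non-decreasing.
\begin{enumerate}
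\item Condition \eqref{eq:C} is equivalent to $\sum_n\PP(W>s(n))<\infty$. In particular, divergence of this series gives the path phase.
\item If $\PP(W>s(n))=O(n^{-1}(\log n)^{-1-\eps})$ for some $\eps>0$, the model is in the star phase.
\item For every such $s$ there is a weight distribution that satisfies \eqref{eq:C} and gives the path phase.
\end{enumerate}
\end{thm}

\begin{remark}
For $s(i)=(i+2)(\log(i+2))^\alpha$, $\alpha>1$, and $\PP(W>x)\asymp x^{-1}(\log x)^\gamma$, there is a star if $\gamma<\alpha-1$ and a path otherwise. For this $s$, the star criterion in \cite[Theorem~A.3]{IL} requires a tail lighter than every power.
\end{remark}

\subsection{Open problem}

Lemma~\ref{lem:path} below characterises, for every $f$, when a star has positive probability. It does so in terms of the unknown function $F$, and we do not have an explicit exact criterion in full generality. The simplest unresolved case is the following.

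\begin{problem}
In the setting of Theorem~\ref{thm:add}, characterise the weight distributions in the star phase among those that satisfy \eqref{eq:C} but not the bound in Item~2.
\end{problem}

\section{Proofs of main results}\label{sec:proofmain}

\subsection{Moderate individuals and fast rays}

As in \cite{OS,IL}, an individual is \emph{$n$-moderate} if all its letters are at most $n$. Let $U_n(t)$ be the expected number of $n$-moderate $v$ with $\cB(v)\le t$. Put $\eta=(1-\rho)/3$. For each $K\in\N$, use dominated convergence to fix $\lambda_K>0$ with $\sum_{j\le K}\E[\e^{-\lambda_K\cP_j}]\le\rho+\eta$.

\begin{lemma}\label{lem:moderate}\leavevmode
\begin{enumerate}
\item If $n\ge K$ and $\sum_{K<j\le n}G_j(t)\le\eta$, then $U_n(t)\le\e^{\lambda_Kt}/\eta$. In particular, $U_n(t)$ is always finite, and $\sup_nU_n(r_n)<\infty$ for every non-increasing $(r_n)$ with $\sum_nG_n(r_n)<\infty$.
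\item $F(t)\le U_n(t)G_n(t)$ for all $n$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v=v_1\cdots v_k$, the time $\cB(v)$ is a sum of independent copies of $\cP_{v_1},\dots,\cP_{v_k}$. Hence
\[
\PP(\cB(v)\le t)\le\e^{\lambda_Kt}\prod_{i\le k}\E\big[\e^{-\lambda_K\cP_{v_i}};\,\cP_{v_i}\le t\big].
\]
The sum over $n$-moderate $v$ of length $k$ is at most $\e^{\lambda_Kt}(\rho+2\eta)^k=\e^{\lambda_Kt}(1-\eta)^k$, which gives the bound. Finiteness follows on taking $K=n$. For the last assertion, take $K$ with $\sum_{j>K}G_j(r_j)\le\eta$.

If $\tau_\infty\le t$, infinitely many individuals are born by time $t$, and only finitely many of them are $n$-moderate. So some $n$-moderate $v$ has $\cB(v)\le t$ and $\cP_n(v)\le t$. These two events are independent, and a union bound gives Item~2.
\end{proof}

A \emph{ray} is a sequence $a\in\N^\N$, and we put $\cB(a)=\lim_k\cB(a_{|k})$. Let $r=(r_n)$ be a positive sequence. We call $a$ \emph{$r$-fast} if
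\begin{equation}\label{eq:fast}
\cB(a)-\cB(a_{|k})\le r_{a_k}
\end{equation}
for all large $k$. Events asserting the existence of such rays arise from the Souslin operation, so they are measurable by completeness.

\begin{lemma}\label{lem:nofast}
If $r$ is non-increasing and $\sum_nG_n(r_n)<\infty$, then almost surely no ray is $r$-fast.
\end{lemma}

\begin{proof}
An $r$-fast ray has $\cB(a)<\infty$, so its letters are unbounded by Lemma~\ref{lem:moderate}. Cutting at strict running maxima, we can write $a=u\,n_1v_1\,n_2v_2\cdots$, where $n_1<n_2<\cdots$, the word $v_i$ is $n_i$-moderate, and \eqref{eq:fast} holds for $k>|u|$. With $x_i=un_1v_1\cdots n_i$, this gives
\[
\cB(x_iv_i)-\cB(x_i)\le r_{n_i},\qquad \cP_{n_i}(x_iv_i)\le\cP_{n_{i+1}}(x_iv_i)\le r_{n_i}.
\]
The variables $\cB(x_iv_i)-\cB(x_i)$ and $\cP_{n_i}(x_iv_i)$, $i\ge1$, involve the reproduction of disjoint sets of individuals. For fixed $u$ and $m$, the probability that suitable $n_1,v_1,\dots,n_m,v_m$ exist is therefore at most
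\[
\sum_{n_1<\dots<n_m}\ \prod_{i\le m}U_{n_i}(r_{n_i})G_{n_i}(r_{n_i})\le\frac1{m!}\Big(C\sum_nG_n(r_n)\Big)^m .
\]
Let $m\to\infty$ and take a union over $u$.
\end{proof}

Given $r$ and $L\in\N$, call $u$ \emph{overdue} if $\cB(un)+r_n<\tau_\infty$ for some $n\ge L$.

\begin{lemma}\label{lem:overdue}
If only finitely many individuals are overdue, then every infinite path in $\cT_\infty$ is $r$-fast.
\end{lemma}

\begin{proof}
Such a path $a$ has $\cB(a)\le\tau_\infty<\infty$. For large $k$ the individual $a_{|k-1}$ is not overdue, which gives \eqref{eq:fast} when $a_k\ge L$. When $a_k<L$, use that the left side of \eqref{eq:fast} tends to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:star}}

Say that $u$ \emph{wins} if $\cE(u)<\cE(v)$ for all $v\ne u$. These events are disjoint, so
\begin{equation}\label{eq:wins}
\sum_{u\in\cU_\infty}\PP(u\text{ wins})\le1 .
\end{equation}
Note also that $\tau(um)>\cR_m(u)$ implies $\cE(umv)\ge\cB(um)+\tau(um)>\cE(u)$ for every $v$.

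\begin{proof}[Proof of Theorem~\ref{thm:star}]
Let $p_n=\E[G_n(Y_n)]$, let $\cH_n=\sigma(X(1),\dots,X(n))$, and let $r_n$ be the smallest median of $Y_n$. Then $r$ is non-increasing, $G_n(r_n)\le2p_n$, and $\PP(\cR_n\le r_n\mid\cH_n)\ge1/2$. In particular $r_n>0$. By Lemmas~\ref{lem:nofast} and~\ref{lem:overdue}, it suffices to find $L$ for which only finitely many individuals are overdue.

\emph{Step 1.} We show that there is $L$ such that, for $n\ge L$,
\begin{equation}\label{eq:quarter}
\PP\big(\cR_n\le r_n\text{ and }\tau(m)>\cR_m\text{ for all }m\ge n\ \big|\ \cH_n\big)\ge\tfrac14 .
\end{equation}
Choose $K$ with $\sum_{j>K}p_j\le\eta/16$ and $M$ with $\PP(Y_1>M)\le1/16$. Let $n>K$. Assumption~\ref{ass:star} gives $\E[G_j(\cR_{j\vee n})\mid\cH_n]\le p_j$. This follows from the tower property if $j\ge n$, and from the monotonicity of $(Y_n)$ if $j<n$. So, with conditional probability at least $7/8$,
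\[
\cR_n\le M\qquad\text{and}\qquad\sum_{j>K}G_j(\cR_{j\vee n})\le\eta .
\]
On this event $\sum_{K<j\le m}G_j(\cR_m)\le\eta$ for all $m\ge n$. Lemma~\ref{lem:moderate} then gives $F(\cR_m)\le C_0G_m(\cR_m)$, with $C_0=\e^{\lambda_KM}/\eta$. The $\tau(m)$ have distribution function $F$ and are independent of $(X(j))_{j\in\N}$. Hence the left side of \eqref{eq:quarter} is at least $\frac12-\frac18-C_0\sum_{m\ge n}p_m$, which proves \eqref{eq:quarter}.

\emph{Step 2.} Fix $u$. Let $V_n$ consist of all individuals other than $u$ and those of the form $umv$ with $m\ge n$. Let $\cG_n$ be generated by $X(u1),\dots,X(un)$ and by $(X(vj))_j$ for $v\in V_n$. This is a filtration. Both $\cB(un)$ and $\theta_n=\inf_{v\in V_n}\cE(v)$ are $\cG_n$-measurable, so
\[
N=\inf\{n\ge L:\cB(un)+r_n<\theta_n\}
\]
is a stopping time. As $\theta_n\ge\tau_\infty$, we have $N<\infty$ whenever $u$ is overdue.

On $\{N=n\}$, the individual $u$ wins provided that $\cR_n(u)\le r_n$ and $\tau(um)>\cR_m(u)$ for all $m\ge n$. By \eqref{eq:quarter}, this has probability at least $1/4$ given $\cG_n$. Thus $\PP(u\text{ is overdue})\le4\,\PP(u\text{ wins})$. By \eqref{eq:wins}, the expected number of overdue individuals is at most $4$.
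\end{proof}

\section{Proofs for applications of main results}\label{sec:proofappl}

From now on we work in the setting of Section~\ref{sec:applications}.

\subsection{Preliminary results and tools}

The following facts are standard. The last is a form of Jeulin's lemma.

\begin{lemma}\label{lem:tools}
Let $Z$ be a finite or convergent sum of independent exponential variables with rates at least $\gamma>0$, and let $\varphi$ be a rate sequence.
\begin{enumerate}
\item[(E1)] The distribution function of $Z$ is positive and log-concave on $(0,\infty)$. Both $\PP(Z\le\E Z)$ and $\PP(Z\ge\E Z)$ are at least $1/\e$.
\item[(E2)] $\Var Z\le\E Z/\gamma$, and $\PP(|Z-\E Z|\ge x)\le2\exp(-\frac14\min\{x^2/\Var Z,\gamma x\})$ for $x>0$.
\item[(E3)] For a constant $d\ge0$, the law of $(E_i/(\varphi(i)+d))_i$ has a positive and bounded density with respect to that of $(E_i/\varphi(i))_i$.
\item[(E4)] Let $H_n\ge0$ be bounded non-decreasing functions. Then $\sum_nH_n(R_n^\varphi)$ converges with probability $0$ or $1$. In the latter case $\sum_nH_n(\mu_n^\varphi)<\infty$.
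\end{enumerate}
\end{lemma}

\begin{proof}
Log-concavity of laws is preserved by convolution and weak limits, and it passes to the distribution function~\cite{Pre}. A log-concave law gives mass at least $1/\e$ to each side of its mean \cite[Lemma~5.4]{LV}. For positivity, make a far tail of the sum small by Markov's inequality, and the finitely many other terms small directly. This gives (E1).

The variance bound in (E2) is immediate. Since $-y-\log(1-y)\le y^2$ for $|y|\le1/2$, we have $\E[\e^{\pm\lambda(Z-\E Z)}]\le\e^{\lambda^2\Var Z}$ for $0\le\lambda\le\gamma/2$. Take $\lambda=\frac12\min\{x/\Var Z,\gamma\}$.

In (E3), the finite-dimensional densities converge boundedly to $\e^{-d\sum_ix_i}\prod_i(1+d/\varphi(i))$.

Convergence in (E4) is a tail event. If it is almost sure, choose $M$ such that $D=\{\sum_nH_n(R_n^\varphi)\le M\}$ has probability at least $1-1/(2\e)$. By (E1),
\[
M\ge\sum_nH_n(\mu_n^\varphi)\,\PP(D,\ R_n^\varphi\ge\mu_n^\varphi)\ge\frac1{2\e}\sum_nH_n(\mu_n^\varphi).\qedhere
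\]
\end{proof}

\begin{lemma}\label{lem:path}
The model is in the path phase if and only if $\sum_nF(\cR_n)=\infty$ almost surely.
\end{lemma}

\begin{proof}
Given $(X(uj))_j$, the events $\{\tau(un)<\cR_n(u)\}$ are independent. As $\cR_n$ has no atoms, their probabilities are almost surely $F(\cR_n(u))$. If the series diverges, one of them occurs. Then $\tau_\infty\le\cB(un)+\tau(un)<\cE(u)$, so $u$ is not a star. Conversely, $F<1$ everywhere because $\tau_\infty\ge X(1)$. The root is a star with probability $\E\prod_n(1-F(\cR_n))$, which is positive if the series converges with positive probability.
\end{proof}

For a positive sequence $r$ with $r_n\to0$, put $\sigma(u)=\inf_{n\ge1}(\cP_n(u)+r_n)$. Note that $\sigma(u)\le\cP(u)$. We call a rate sequence $\varphi$ \emph{admissible} if, with $r_n=\mu_n^\varphi$ and $A=\{w:f(i,w)\ge\varphi(i)\text{ for all }i\in\N\}$,
\begin{equation}\label{eq:adm}
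\PP(\sigma<t)\le C\,\PP(\cP<t,\ W\in A)\qquad\text{for all }t>0 .
\end{equation}
For $w\in A$, stop at the first $n$ with $\cP_n+r_n<t$, as in the proof of Ottaviani's inequality. Since $\PP(R_n^w\le r_n)\ge1/\e$ by (E1), we get
\begin{equation}\label{eq:max}
\PP(\sigma<t\mid W=w)\le\e\,\PP(\cP<t\mid W=w).
\end{equation}
In particular, $f(\cdot,w^*)$ is admissible under \eqref{eq:w}. For admissible $\varphi$ we also have
\begin{equation}\label{eq:shift}
G_n(t)=\PP(\cP_n<t)\le\PP(\sigma<t+r_n)\le C\,G(t+r_n).
\end{equation}

\begin{lemma}\label{lem:star}
Let $\varphi$ be admissible and $r_n=\mu_n^\varphi$. The model is in the star phase if, almost surely,
\begin{equation}\label{eq:both}
\sum_nF(R_n^\varphi)<\infty\quad\text{and no ray is $r$-fast.}
\end{equation}
Moreover, \eqref{eq:both} holds if $\sum_nG(R_n^\varphi+r_n)<\infty$ almost surely, and in particular if $\sum_nG(2R_n^\varphi)<\infty$ almost surely.
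\end{lemma}

\begin{proof}
As $F<1$, we have $q=\E\prod_n(1-F(R_n^\varphi))>0$. By Harris' inequality~\cite{Har}, bounded non-increasing functions of independent variables are non-negatively correlated. Given $W=w\in A$, apply this to $\mathbf 1_{\{\cP<t\}}$ and $\prod_n(1-F(\cR_n))$. Together with \eqref{eq:adm} it gives, for $t\in(0,\infty]$,
\[
\PP\big(\cP<t,\ \tau(n)>\cR_n\text{ for all }n\big)\ge q\,\PP(\cP<t,\ W\in A)\ge\frac qC\,\PP(\sigma<t).
\]
Let $\theta(u)\ge\tau_\infty$ be the infimum of $\cE(v)$ over all $v$ outside the sub-tree of $u$. The variable $t=\theta(u)-\cB(u)$ is independent of that sub-tree, so
\[
\PP(\cB(u)+\sigma(u)<\tau_\infty)\le\PP(\sigma(u)<\theta(u)-\cB(u))\le\frac Cq\,\PP(u\text{ wins}).
\]
By \eqref{eq:wins}, only finitely many individuals are overdue, with $L=1$. Lemma~\ref{lem:overdue} now excludes an infinite path.

If $\sum_nG(R_n^\varphi+r_n)<\infty$ almost surely, then $\sum_nG_n(R_n^\varphi)<\infty$ almost surely by \eqref{eq:shift}. Lemma~\ref{lem:moderate}, applied to each realisation of $(R_n^\varphi)_n$, gives the first half of \eqref{eq:both}. The second half follows from (E4) and Lemma~\ref{lem:nofast}. For the last assertion, use $G(R_n^\varphi+r_n)\le G(2R_n^\varphi)+G(2r_n)$ and (E4).
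\end{proof}

The shift in \eqref{eq:shift} is the source of the factor $2$. The next lemma allows us to avoid it.

\begin{lemma}\label{lem:contract}
Let $r$ be positive with $r_n\to0$. Let $\phi$ be continuous and non-decreasing, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Suppose that $\PP(\sigma<t)\le C_0\phi(t)$ for all $t$, and that
\begin{equation}\label{eq:contract}
\lim_{L\to\infty}\limsup_{t\downarrow0}\frac1{\phi(t)}\sum_{n>L}\E\big[\phi((t-\cP_n)\wedge r_n)\big]=0 .
\end{equation}
Then $F\le2C_0\phi$ near zero, and almost surely no ray is $r$-fast.
\end{lemma}

\begin{proof}
Define $(\mathcal KH)(t)=\sum_n\E[H((t-\cP_n)\wedge r_n)]$. The $n$th term of $(\mathcal K\phi)(t)$ is at most $G_n(t)\phi(t)=o(\phi(t))$ as $t\downarrow0$. So \eqref{eq:contract} gives $t_0>0$ with $\mathcal K\phi\le\phi/2$ on $I=(-\infty,t_0)$.

Let $F_k(t)$ be the probability that $\cE(u)<t$ for some $u$ with $|u|<k$, so that $F_0=0$. On $\{\sigma\ge t\}$ we have $\cP\ge t$, and $t-\cP_n\le r_n$ for all $n$. Decomposing according to the first letter of $u$ therefore gives
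\[
F_{k+1}(t)\le\PP(\sigma<t)+(\mathcal KF_k)(t).
\]
By induction, $F_k\le2C_0\phi$ on $I$.

Next, list the individuals of $\cT_\infty$ in order of birth as $u_1,u_2,\dots$. The identity of $u_{k+1}$ is determined by the reproduction of $u_1,\dots,u_k$, so the $\cP(u_k)$ are i.i.d. By (E1) their infimum is zero. Hence $\inf_u\cE(u)=\tau_\infty$ and $F_k(t)\uparrow\PP(\tau_\infty<t)$. As $\phi$ is continuous, $F\le2C_0\phi$ on $I$.

Finally, let $\Phi(t)$ be the probability that some ray $a$ has $\cB(a)\le t$ and satisfies \eqref{eq:fast} for all $k\ge1$. Then $\Phi\le F$, and decomposing according to $a_1$ gives $\Phi\le\mathcal K\Phi$. Iterating, $\Phi\le2^{1-m}C_0\phi$ on $I$ for every $m$, so $\Phi(t_0/2)=0$. An $r$-fast ray would produce this null event in the sub-tree of one of countably many individuals.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:two} and~\ref{thm:exact}}

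\begin{proof}[Proof of Theorem~\ref{thm:two}]
Item~1 follows from Lemma~\ref{lem:path}, since $F\ge G$. Item~2 is Lemma~\ref{lem:star} with $\varphi=f(\cdot,w^*)$.
\end{proof}

The core of Theorem~\ref{thm:exact}(a) is the following statement about the model without weights.

\begin{lemma}\label{lem:unweighted}
Let $f(\cdot,w)=\psi$ for all $w$. Suppose that $\mu_n^\psi\le r_n\to0$ and $\sum_nG(r_n)<\infty$. Then $F\le2\e G$ near zero, and almost surely no ray is $r$-fast.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:contract} with $\phi=G$. Increasing $r$ increases $\sigma$, so \eqref{eq:max} gives $\PP(\sigma<t)\le\e G(t)$. Let $Q_n$ be the distribution function of $\cR_n$. It is log-concave, so $Q_n(x-y)/Q_n(x)$ is non-decreasing in $x>0$ for each $y\ge0$. As $\cP_n$ and $\cR_n$ are independent,
\[
\frac{G(x)}{Q_n(x)}=\E\Big[\frac{Q_n(x-\cP_n)}{Q_n(x)}\Big]
\]
is non-decreasing as well. Since $Q_n(r_n)\ge1/\e$, we get $G(x\wedge r_n)\le\e\,G(r_n)Q_n(x)$ for all real $x$. Therefore
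\[
\E\big[G((t-\cP_n)\wedge r_n)\big]\le\e\,G(r_n)\,\E[Q_n(t-\cP_n)]=\e\,G(r_n)G(t),
\]
and \eqref{eq:contract} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(a)]
By Theorem~\ref{thm:two}, we need only show that \eqref{eq:C} implies the star phase. By \eqref{eq:C} and (E4), there is a set of weights $w$ of positive probability for which $\sum_nG(R_n^w)<\infty$ almost surely. By (E3) we may drop $h(w)$ from the rates. Also, almost every $w$ has $\PP(g(W)\ge g(w))>0$. So there is $a>0$ with
\begin{equation}\label{eq:a}
\PP(g(W)\ge a)>0\qquad\text{and}\qquad\sum_nG(R_n^s/a)<\infty\quad\text{almost surely.}
\end{equation}

We claim that $\varphi=bs$ is admissible whenever $b>0$ and $\PP(g(W)\ge b)>0$. Weights with $g(w)\ge b$ lie in $A$ and are covered by \eqref{eq:max}. All other weights satisfy $f(\cdot,w)\le bs+d$ for a single constant $d$. Write $\PP_\psi$ for the law of an individual with rates $\psi$. For these weights, monotonicity, (E3) and \eqref{eq:max} give
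\[
\PP(\sigma<t\mid W=w)\le\PP_{bs+d}(\sigma<t)\le C\,\PP_{bs}(\sigma<t)\le C\e\,\PP_{bs}(\cP<t)\le C\e\,\PP(\cP<t\mid g(W)\ge b).
\]
This proves the claim.

Let $\bar g$ be the essential supremum of $g(W)$. If $\bar g=\infty$, take $b=2a$. Then \eqref{eq:a} says that $\sum_nG(2R_n^\varphi)<\infty$ almost surely, and Lemma~\ref{lem:star} applies.

If $\bar g<\infty$, take $b=\sqrt{a\bar g}$. Either $b=a$ or $b<\bar g$, so $\PP(g(W)\ge b)>0$. Choose a constant $d$ with $f(\cdot,W)\le\psi:=\bar gs+d$ almost surely. Let $\bar F$ and $\bar G$ refer to the model without weights and with rates $\psi$. By (E3),
\begin{equation}\label{eq:Gbar}
G(t)\le\bar G(t)\le C\,\PP(R_0^s\le\bar gt)\le C\,G(\bar gt/b),
\end{equation}
where the last step restricts to $\{g(W)\ge b\}$. Since $R_n^\varphi=R_n^s/b$ and $\bar g/b^2=1/a$, it follows from \eqref{eq:a} that $\sum_n\bar G(R_n^\varphi)<\infty$ almost surely. By (E4), $\sum_n\bar G(r_n)<\infty$ for $r_n=\mu_n^\varphi\ge\mu_n^\psi$.

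By Lemma~\ref{lem:unweighted}, almost surely $\sum_n\bar F(R_n^\varphi)<\infty$ and the $\psi$-model has no $r$-fast ray. Couple the two models so that no inter-birth time is longer in the $\psi$-model. Then $F\le\bar F$, and an $r$-fast ray of the original model is $r$-fast in the $\psi$-model. So \eqref{eq:both} holds, and Lemma~\ref{lem:star} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(b)]
For a distribution function $H$ and $x>0$, put $\Sigma_H(x)=\sum_nH(x\mu_n)$. Grouping the terms in blocks of length $K$ gives $\Sigma_H(2x)\le C+K\Sigma_H(x)$, with $C$ independent of $x$. Hence
\begin{equation}\label{eq:doubling}
\text{either $\Sigma_H\equiv\infty$, or $\Sigma_H$ is finite and grows at most polynomially.}
\end{equation}
The series in \eqref{eq:laplace} equals $\sum_n\E[\e^{-\cP/\mu_n}]=\int_0^\infty\e^{-x}\Sigma_G(x)\dd x$, so it converges exactly when $\Sigma_G$ is finite.

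If $\Sigma_G\equiv\infty$, then $\sum_nG(\mu_n^w)=\infty$ for every $w$. By (E4), condition \eqref{eq:C} fails, and we are in the path phase.

Suppose that $\Sigma_G$ is finite. By (E2) with $\gamma=1/\mu_n$, we have $\PP(R_n\ge(k+1)\mu_n)\le2\e^{-k/4}$ for $k\in\N$. Therefore
\[
\sum_n\E[G(R_n+\mu_n)]\le\Sigma_G(3)+\sum_{k\ge1}2\e^{-k/4}\,\Sigma_G(k+3)<\infty .
\]
So \eqref{eq:C} holds, and Theorem~\ref{thm:two} gives the star phase.
\end{proof}

\section{Phase transitions and counter-examples in specific models}\label{sec:proofex}

We often use that a non-increasing summable sequence $(x_n)$ satisfies $nx_n\to0$.

\subsection{Proofs of Corollaries~\ref{cor:noweights} and~\ref{cor:rv}}

\begin{proof}[Proof of Corollary~\ref{cor:noweights}]
For Item~1 we symmetrise, as in \cite{Iy1}. Take $R_n$ independent of the process, let $\lambda=n^{\eps/2}$, and fix an integer $k>2/\eps$. For large $n$ we have $\sum_{i\ge n}\lambda^2/s(i)^2\le\mu_n\le1/2$. Hence
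\[
\E[G(R_n)]=\PP(\cP_n+\cR_n\le R_n)\le\E[\e^{-\lambda\cP_n}]\prod_{i\ge n}\Big(1-\frac{\lambda^2}{s(i)^2}\Big)^{-1}\le2\lambda^{-k}\prod_{i<k}s(i).
\]
This is summable, so Theorem~\ref{thm:exact}(a) applies. If $s$ is non-decreasing, then $s(n)\ge n/\mu_0^s$.

For Item~2 we separate long bursts of births by isolated slow steps, a pattern also used in \cite{GI}. Put $z_0=1$ and choose $n_1<n_2<\cdots$ such that
\[
z_k:=n_k^{1/(4k)}\ge\max\{\ell(n_k),9z_{k-1}\}.
\]
Let $s(n_k)=z_k$, and $s(i)=\max\{\ell(i),z_{i+1}\}$ for all other $i$. Then $\cP$ is stochastically dominated by $\sum_{j\ge1}(E_j+E_j')/z_j$, where $(E_j')$ is an independent copy of $(E_j)$. The terms with $j>k$ have total mean at most $1/(4z_k)$, so their sum is at most $1/(2z_k)$ with probability at least $1/2$. Each of the other $2k$ exponential variables is at most $1/(4kz_k)$ with probability at least $1/(8kz_k)\ge z_k^{-2}$. Therefore
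\[
G(\mu_{n_k})\ge G(1/z_k)\ge\tfrac12z_k^{-4k}=\frac1{2n_k}.
\]
So $\sum_nG(\mu_n)=\infty$, and \eqref{eq:C} fails by (E4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rv}]
In Item~1, $\mu_n^w\sim\mu_n^s/g(w)$ is regularly varying with exponent $1-p<0$, so Theorem~\ref{thm:exact}(b) applies. The ratios $f(i+1,w)/f(i,w)$ are bounded away from $0$ and $\infty$, uniformly in $i$ and $w$. So for each $k$, every residue class modulo $k$ carries at least a fraction $c_k>0$ of the sum $\nu(w)$. Consequently
\[
\e^{-\lambda\nu(w)}\le\prod_{i\ge0}\frac{f(i,w)}{f(i,w)+\lambda}\le(1+c_k\lambda\nu(w))^{-k},\qquad\lambda>0 .
\]
Let $H$ be the distribution function of $\nu(W)$. The series in \eqref{eq:laplace} then lies between $\e^{-1}\Sigma_H(1)$ and $\int_0^\infty kc_k(1+c_kx)^{-k-1}\Sigma_H(x)\dd x$. By \eqref{eq:doubling}, with $k$ large, it converges if and only if $\Sigma_H(1)<\infty$. For $s(i)=(i+1)^p$ we have $\mu_n\asymp n^{1-p}$, and $\nu(w)\asymp g(w)^{-1/p}(g(w)+h(w))^{1/p-1}$ uniformly in $w$. The condition becomes $\E[\nu(W)^{-1/(p-1)}]<\infty$, as stated.

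In Item~2, condition \eqref{eq:C} implies the stated one by \eqref{eq:a} and (E4). For the converse it suffices to establish \eqref{eq:a}, which implies \eqref{eq:C}. Since $\mu_n^s\inf_{i\ge n}s(i)\ge cn$, (E2) gives $R_n^s/\mu_n^s\to1$ almost surely. If $b<\bar g$, then \eqref{eq:a} thus holds for any $a\in(b,\bar g)$. If $b=\bar g$, it holds with $a=\bar g$, by the bound $G(t)\le C\,\PP(R_0^s\le\bar gt)$ from \eqref{eq:Gbar} and the estimate in the proof of Corollary~\ref{cor:noweights}(1).
\end{proof}

\subsection{Optimality of the constants: proof of Theorem~\ref{thm:optimal}}

Condition \eqref{eq:C} can fail to be sufficient because of grandchildren. If $\cP_m\le x$ and $\cP(j)\le y$ for some child $j\le m$, then $\tau_\infty\le x+y$. Hence
\begin{equation}\label{eq:grand}
F(x+y)\ge G_m(x)\big(1-(1-G(y))^m\big)\ge\tfrac12\,G_m(x)\min\{1,mG(y)\}.
\end{equation}
Moreover, for $f(i,w)=s(i)+w$, where $w^*=0$, Lemma~\ref{lem:path} together with (E3) and (E4) shows that
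\begin{equation}\label{eq:addpath}
\sum_nF(\mu_n)=\infty\quad\text{implies the path phase.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
In both examples we take $t_k=1/k!$, integers $0=n_0<n_1<\cdots$ with $n_{k-1}/n_k\to0$, and
\[
s(i)=n_k/t_k\qquad\text{for }n_{k-1}\le i<n_k .
\]
Then $s$ is a non-decreasing rate sequence and $\mu_{n_{k-1}}\sim t_k$.

For Item~1, fix $\theta\in(0,1)$ and $\beta'$ with $\beta<\beta'<1+\theta$. Let $n_k=2^{k^2}$ for $k\ge1$. Let $W$ take the value $w_k=n_{k-1}/(\theta t_k)$ with probability $p_k$ proportional to $2^{k-k^2}$, $k\ge1$. Then $n_kp_k\asymp2^k$ and $n_kp_{k+1}\asymp2^{-k}$. We have $s(i)=o(w_k)$ uniformly for $i<n_{k-1}$, and $w_k=o(s(i))$ uniformly for $i\ge n_{k-1}$. So an individual of weight $w_k$ needs mean time $(\theta+o(1))t_k$ for its first $n_{k-1}$ children, and $\nu(w_k)\sim(1+\theta)t_k$.

All rates in $R_{n_{k-1}}$ and $R_0^{w_k}$ are at least $n_{k-1}/t_k$. For $n_{k-1}\le n<n_k$ and large $k$, (E2) therefore gives
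\[
\E[G(\beta R_n)]\le\PP(\beta R_{n_{k-1}}>\beta't_k)+\PP(R_0^{w_k}\le\beta't_k)+\PP(W>w_k)\le4\e^{-cn_{k-1}}+2p_{k+1}.
\]
After multiplication by $n_k$ this is summable in $k$. Hence $\sum_n\E[G(\beta R_n)]<\infty$.

Now let $\delta=(1-\theta)/4$ and $m=\lceil\delta n_k\rceil$. Then
\[
x:=\E[\cP_m\mid W=w_k]\sim(\theta+\delta)t_k,\qquad y:=\nu(w_{k+1})=o(t_k),\qquad\mu_m\sim(1-\delta)t_k .
\]
So $x+y\le\mu_m$ for large $k$. By (E1), $G_m(x)\ge p_k/\e$ and $G(y)\ge p_{k+1}/\e$. Now \eqref{eq:grand} gives $mF(\mu_m)\ge c\,n_k^2p_kp_{k+1}$, which is bounded away from zero. Thus \eqref{eq:addpath} applies.

For Item~2, take $f(i,w)=s(i)$. This is in the star phase by Corollary~\ref{cor:noweights}. As $G_{n_{k-1}}$ depends only on $n_1,\dots,n_{k-1}$, we may choose $n_k\ge k^2n_{k-1}$ recursively so that $G_{n_{k-1}}(t_k/k)\ge k/n_k$. For $m=\lceil n_k/k\rceil$ we have $\mu_m\sim t_k$. Thus, for $\beta>1$ and large $k$,
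\[
G(\beta\mu_m)\ge G_{n_{k-1}}(t_k/k)\,\PP(R_{n_{k-1}}\le\mu_{n_{k-1}})\ge\frac1{\e m}.
\]
So $\sum_nG(\beta\mu_n)=\infty$, and (E4) completes the proof.
\end{proof}

\subsection{Additive weights: proof of Theorem~\ref{thm:add}}

Put $\delta_k=k/s(k)$, which is slowly varying. The uniform convergence theorem for regularly varying functions \cite[Theorem~1.5.2]{BGT} gives $s(\lfloor xk\rfloor)/s(k)\to x$, uniformly for bounded $x\ge0$. Comparing sums with integrals we obtain, as $k\to\infty$ and locally uniformly in $x>0$,
\begin{equation}\label{eq:asym}
\mu_{\lceil xk\rceil}=\mu_k-(\log x+o(1))\delta_k,\qquad\sum_{i<xk}\frac1{s(i)+s(k)}=(\log(1+x)+o(1))\delta_k .
\end{equation}
For large $k$ and $i\ge k$ we have $s(i)\ge i/\delta_k$. So for $x\ge1$, the sum $\sum_{i\ge xk}(s(i)+s(k))^{-1}$ differs from $\mu_{\lceil xk\rceil}$ by at most $s(k)\sum_{i\ge xk}s(i)^{-2}=O(\delta_k/x)$. Adding the two relations in \eqref{eq:asym} and letting $x\to\infty$ gives
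\begin{equation}\label{eq:nu}
\nu(s(k))=\mu_k+o(\delta_k).
\end{equation}

\begin{proof}[Proof of Item~1]
With $w=s(k)$, both $R_k$ and $R_0^w$ have variance $O(\delta_k^2/k)$ and rates at least $k/\delta_k$. By (E1), (E2), \eqref{eq:asym} and \eqref{eq:nu}, for large $k$,
\begin{equation}\label{eq:addG}
\begin{gathered}
G(\mu_k)\ge\e^{-1}\PP(W>s(2k)),\qquad G(\mu_{2k})\le\PP(W>s(k))+2\e^{-ck},\\
\PP(R_{2k}>\mu_k)\le2\e^{-ck}.
\end{gathered}
\end{equation}
By the first two bounds, $\sum_n\PP(W>s(n))$ converges exactly when $\sum_nG(\mu_n)$ does. By the third bound, (E3) and (E4), this is equivalent to \eqref{eq:C}.
\end{proof}

\begin{proof}[Proof of Item~2]
Let $s(n)/(n\log n)$ be non-decreasing for $n\ge n_0\ge2$. Define a continuous function $\phi$ as follows. It is $0$ on $(-\infty,0]$ and $1$ on $[\mu_{n_0},\infty)$. On $[\mu_{n+1},\mu_n]$, $n\ge n_0$, its logarithm is linear with slope
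\[
\gamma_n=\frac{s(n)}{n\log n}(\log n+1+\eps).
\]
The $\gamma_n$ increase, and $\phi(\mu_n)\asymp n^{-1}(\log n)^{-1-\eps}$ because $\mu_n-\mu_{n+1}=1/s(n)$. By \eqref{eq:addG}, $G\le C\phi$. With $r_n=\mu_n$, \eqref{eq:max} and \eqref{eq:shift} then give $\PP(\sigma<t)\le C\phi(t)$ and $G_n(t)\le C\phi(t+\mu_n)$. We verify \eqref{eq:contract}.

Let $t\in(\mu_{m+1},\mu_m]$ and $m,n>n_0$. Put $a=t\wedge\mu_n$, $b=t\vee\mu_n$ and $\vartheta=\gamma_{m\wedge n}/\gamma_{m\vee n}\le1$. The slope of $\log\phi$ is at least $\gamma_{m\vee n}$ on $(0,a)$ and at most $\gamma_{m\wedge n}$ on $(b,\infty)$. Hence $\phi(b+a-y)\le\phi(b)(\phi(a)/\phi(y))^\vartheta$ for $0<y\le a$. It follows that
\begin{align*}
\E\big[\phi((t-\cP_n)\wedge\mu_n)\big]&=\int_0^aG_n(t-y)\dd\phi(y)\le C\int_0^a\phi(b+a-y)\dd\phi(y)\\
&\le C\int_0^{\phi(a)}\min\big\{1,\ \phi(b)(\phi(a)/v)^\vartheta\big\}\dd v\\
&\le C\phi(t)\phi(\mu_n)\min\Big\{\frac1{1-\vartheta},\ 1+\log\frac1{\phi(b)}\Big\}.
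\end{align*}
Here $1-\vartheta\ge|\log(n/m)|/(\log(m\vee n)+1+\eps)$ and $\log(1/\phi(b))=O(\log(m\vee n))$. So the last minimum is at most
\[
\frac{C\log(m\vee n)}{1+|\log(n/m)|},
\]
which is bounded for $n\notin[\sqrt m,m^2]$. Summing over $n>L\ge n_0$,
\[
\frac1{\phi(t)}\sum_{n>L}\E\big[\phi((t-\cP_n)\wedge\mu_n)\big]\le C\sum_{n>L}\phi(\mu_n)+\frac C{(\log m)^\eps}\sum_{\sqrt m\le n\le m^2}\frac1{n(1+|\log(n/m)|)} .
\]
The last sum is $O(\log\log m)$, and $m\to\infty$ as $t\downarrow0$. This proves \eqref{eq:contract}.

By Lemma~\ref{lem:contract}, no ray is $r$-fast and $\sum_nF(\mu_n)<\infty$. The third bound in \eqref{eq:addG} then gives $\sum_nF(R_n)<\infty$ almost surely. Lemma~\ref{lem:star} with $\varphi=s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Item~3]
Let $M_j=\lceil\exp(4^j)\rceil$ for $j\ge1$. Let $k_j$ be large integers, specified below, with $k_{j+1}>M_jk_j$. Put
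\[
\PP(W=s(k_j))=\frac{2^{-j}}{k_j},\qquad\PP(W=s(M_jk_j))=\frac{2^{-j}}{M_jk_j},
\]
and place the remaining mass at $0$. Since $s$ is eventually increasing, $\sum_n\PP(W>s(n))\le\sum_j2^{1-j}$. So \eqref{eq:C} holds by Item~1.

Write $k=k_j$ and $M=M_j$. For $k\le n\le Mk/4$, let $m=\lfloor Mk^2/(4n)\rfloor$. Then $k\le m\le Mk$ and $1+m/k\le Mk/(2n)$. By \eqref{eq:asym} and \eqref{eq:nu}, as $k\to\infty$ with $M$ fixed, uniformly in these $n$,
\begin{align*}
x&:=\E[\cP_m\mid W=s(k)]\le\big(\log(Mk/n)-\log2+o(1)\big)\delta_k,\\
y&:=\nu(s(Mk))=\mu_n-\big(\log(Mk/n)+o(1)\big)\delta_k .
\end{align*}
Choose $k_j$ so large that $x+y\le\mu_n$ for all these $n$. By \eqref{eq:grand} and (E1),
\[
F(\mu_n)\ge\frac12\cdot\frac{2^{-j}}{\e k}\cdot\frac{m\,2^{-j}}{\e Mk}\ge\frac{4^{-j}}{16\e^2\,n}.
\]
The range $k_j\le n\le M_jk_j/4$ thus contributes at least $c\,4^{-j}\log(M_j/4)$ to $\sum_nF(\mu_n)$. These contributions are bounded away from zero and the ranges are disjoint. So the series diverges, and \eqref{eq:addpath} gives the path phase.
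\end{proof}

\end{document}
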